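\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Transversals in Completely Reducible Latin Hypercubes]{Transversals in Completely Reducible\\ Latin Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Latin hypercube} of order $n$ and dimension $d$ is the table of a $d$-ary quasigroup on $n$ symbols. A \emph{transversal} is a set of $n$ entries, no two of which share a coordinate or a symbol. Extending Ryser's conjecture on Latin squares, Wanless conjectured that a transversal exists whenever $n$ or $d$ is odd. We consider \emph{completely reducible} hypercubes, which are those obtained by composing Latin squares. We prove that there is an absolute constant $d_0$ such that every completely reducible Latin hypercube of dimension $d\geq d_0$, and of arbitrary order $n$, contains
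$$\left\{\begin{array}{ll}
\hbox{a transversal,} & \hbox{if $n$ or $d$ is odd;}\\
\hbox{a $k$-plex,} & \hbox{if $k\leq n$ and either $k$ is even or one of $n$, $d$ is odd.}
\end{array}\right.$$
In particular, a bounded number of iterations of any Latin square of odd order produces a transversal. For even order and large dimension, we show that a transversal exists unless one of the composed squares carries the parity obstruction of Euler and Maillet outside a small proportion of its lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a set of $n$ symbols. A \emph{$d$-ary quasigroup} of order $n$ is a map $f:Q^d\rightarrow Q$ that is bijective in each variable when the others are fixed. Its table is a \emph{Latin hypercube} of dimension $d$, or a Latin square if $d=2$. A \emph{transversal} of $f$ is a set of $n$ solutions $(x_0,\ldots,x_d)$ of $x_0=f(x_1,\ldots,x_d)$ in which each symbol occurs once in each of the $d+1$ positions. More generally, a \emph{$k$-plex} is a set of $kn$ solutions in which each symbol occurs $k$ times in each position. Summing coordinates shows that $x_1+\cdots+x_d$ has no transversal over $\Z_n$ when $n$ and $d$ are both even. For squares this observation goes back to Euler. Maillet \cite{Maillet} extended it to squares obtained from $\Z_{2m}$ by inflating each entry to a block of odd size.

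Ryser's conjecture asserts that every Latin square of odd order has a transversal. It remains open, although Montgomery \cite{Montgomery} has shown that every large Latin square has a partial transversal of size $n-1$. Wanless \cite{Wanless} conjectured, more generally, that
\begin{equation}\label{conj}
\mbox{every Latin hypercube of odd order or odd dimension has a transversal.}
\end{equation}
This is known for $n\leq 5$; see Taranenko \cite{Tar-red} for order $4$ and Perezhogin, Potapov and Vladimirov \cite{PPV} for order $5$.

The standard way to build a Latin hypercube is to compose Latin squares. We call $f$ \emph{completely reducible} if it is given by a bracketed expression in which each variable occurs once and each multiplication is a binary quasigroup, possibly a different one each time. A basic example is the \emph{iterated quasigroup}
\begin{equation}\label{iterate}
G_d(x_1,\ldots,x_d)=(\cdots((x_1*x_2)*x_3)\cdots)*x_d
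\end{equation}
of a binary quasigroup $G=(Q,*)$. Taranenko \cite{Tar-red} proved \eqref{conj} for completely reducible hypercubes of odd dimension. In even dimension, she obtained a transversal provided that one of the outermost squares of the composition has one, so that this case rests on Ryser's conjecture. She later showed \cite{Tar-plex, Tar-iter} that, for a fixed $G$, either $G_d$ has a transversal for all large $d$ or it has none for any even $d$, and she determined the alternative when $G$ is a group. As far as we know, the second alternative had not been excluded for quasigroups of odd order, even with $d$ allowed to depend on $G$.

Here we prove \eqref{conj} for all completely reducible hypercubes whose dimension exceeds an absolute constant, with no restriction on the order. The constant is effective but very large. The smaller even dimensions, which include Ryser's conjecture itself, are not settled by our argument, and neither are hypercubes that are not completely reducible.

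We now describe the individual sections. Section \ref{sec-notation} fixes the terminology and introduces chains of ternary quasigroups, to which the problem will be reduced. Section \ref{sec-small} gives a short argument that applies when the dimension is large in terms of the order; it disposes of all bounded orders. The next three sections treat large orders by absorption. In Section \ref{sec-switch}, we show that two symbols can be joined by a sequence of bounded local modifications, called switches, unless an abelian grading separates them. In Section \ref{sec-complete}, we extend any sparse partial solution to one that is correct except for a single symbol. Section \ref{sec-large} combines these facts: either the switches correct that symbol, or the grading can be refined. In Section \ref{sec-main}, we deduce \eqref{conj} for completely reducible hypercubes of large dimension (Theorem \ref{thm-wanless}) from a structure theorem valid for all orders (Theorem \ref{thm-structure}). We also obtain $k$-plexes, giving an analogue of Rodney's conjecture that every Latin square has a $2$-plex (see \cite{Wanless}), and we determine Taranenko's alternative for all finite loops.

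Absorbers that are governed by a zero-sum condition were developed for groups by M\"uyesser and Pokrovskiy \cite{MP}, and switchers were used to detect approximate algebraic structure in arbitrary Latin squares by Montgomery \cite{Montgomery}. We use both ideas, but no result of either paper. What makes the present setting more tractable is that the intermediate values of a composition may be repeated freely. Because of this, the algebraic structure we find is exact on those values, and its order divides $n$.

\section{Notation and Preliminaries}\label{sec-notation}

For integers $a$ and $b$, we write $[a,b]=\{i\in\Z:\;a\leq i\leq b\}$. Throughout, $Q$ is a set of $n$ symbols, one of which is called $0$. A \emph{vector} is an element of $Q^n$, and it is a \emph{permutation vector} if its coordinates are distinct. Operations on $Q$ are applied to vectors coordinatewise. For a $d$-ary quasigroup $f$, let
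$$R(f)=\{f(\mathbf x_1,\ldots,\mathbf x_d):\;\mathbf x_1,\ldots,\mathbf x_d\mbox{ are permutation vectors}\}.$$
This set is closed under permuting coordinates, and $f$ has a transversal precisely when $R(f)$ contains the permutation vectors.

A completely reducible quasigroup is always considered together with an expression for it. A single variable is allowed as an expression. The \emph{factors} of $f$ are the binary quasigroups in the expression along with their conjugates, which are obtained by permuting the roles of $x$, $y$, $z$ in $x*y=z$. We call $f$ \emph{odd} or \emph{even} according to the parity of its number $d$ of variables. The \emph{depth} of $f$ is the largest number $h$ of multiplications lying between a variable and the output. Then $h\geq\log_2d$, and we can write $f=f_h$, where $f_0$ is a variable and
\begin{equation}\label{spine}
f_i=f_{i-1}*_ig_i\quad\mbox{ for $i\in[1,h]$}.
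\end{equation}
Here each $*_i$ is a factor of $f$, and $f_0,g_1,\ldots,g_h$ are completely reducible and have disjoint sets of variables. The following lemma is essentially the argument used in \cite{Tar-red} for odd dimensions.

\begin{lemma}\label{lem-parity}
Let $f$ be completely reducible.
\begin{itemize}
\item[(i)] If $f$ is odd, then $R(f)$ contains all permutation vectors.
\item[(ii)] If $f$ is even, then there is a binary quasigroup $\circ$ such that $\mathbf p\circ\mathbf q\in R(f)$ for all permutation vectors $\mathbf p$ and $\mathbf q$. In particular, $R(f)$ contains all constant vectors.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mathbf p$ is a permutation vector and $\mathbf c$ is constant, then the solution $\mathbf q$ of $\mathbf p\circ\mathbf q=\mathbf c$ is a permutation vector. This gives the last assertion from the rest of (ii). We now use induction, a single variable being trivial. Let $f=g*g'$. If $g$ and $g'$ are both odd, then (ii) holds with $\circ=*$. Otherwise one of them is even, and we give it a constant value. The value of $f$ is then a fixed permutation of $Q$ applied to the value of the other one, which has the same parity as $f$.
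\end{proof}

Next we define the obstruction. Let $\eps\geq0$. A binary quasigroup $*$ on $Q$ is \emph{$\eps$-Maillet} if $n=2^am$ with $a\geq1$ and $m$ odd, and there are a set $C\subseteq Q$ with $|C|\geq(1-\eps)n$ and maps $\varphi$, $\psi$, $\chi$ into $\Z_{2^a}$, with $\varphi$ taking each value $m$ times, such that
\begin{equation}\label{homotopy}
\chi(x*y)=\varphi(x)+\psi(y)\quad\mbox{ for all $x\in Q$ and $y\in C$}.
\end{equation}

\begin{lemma}\label{lem-maillet}
Let $0\leq\eps<\frac12$. Suppose that \eqref{homotopy} holds with $|C|\geq(1-\eps)n$ for maps into an arbitrary abelian group, and that $\varphi(0)=0$. Then $\varphi(Q)$ is a subgroup, and $\varphi$ takes each of its values equally often. If moreover $\sum_{x\in Q}\varphi(x)\neq0$, then $*$ is $\eps$-Maillet.
\end{lemma}

\begin{proof}
Write $\rho_y(x)=x*y$. Given $x,x'\in Q$, the sets $x*C$ and $x'*C$ intersect, so $\rho_{y'}^{-1}\rho_y$ sends $x$ to $x'$ for some $y,y'\in C$. By \eqref{homotopy}, this permutation of $Q$ adds a constant to $\varphi$. Hence the fibers of $x$ and $x'$ have the same size $s$, and $H=\varphi(Q)$ is invariant under adding $\varphi(x')-\varphi(x)$. As $0\in H$, it is a subgroup.

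The elements of a finite abelian group sum to $0$ unless its Sylow $2$-subgroup is nontrivial and cyclic, in which case they sum to the element of order $2$. Thus $\sum\varphi(x)\neq0$ implies that $s$ is odd and that the Sylow $2$-subgroup of $H$ is $\Z_{2^a}$ with $a\geq1$. Fix $y_0\in C$ and subtract $\psi(y_0)$ from both $\psi$ and $\chi$. All three maps now take values in $H$, and we compose them with the projection onto $\Z_{2^a}$.
\end{proof}

The rest of this section is needed only for large orders. A \emph{chain} of length $\ell\geq2$ is a sequence $\Fc=(F_0,\ldots,F_\ell)$ of ternary quasigroups on $Q$, each of which has a transversal. It is \emph{solvable} if there are permutation vectors $\mathbf u_0$, $\mathbf p_i$, $\mathbf q_i$ such that the recursion
$$\mathbf u_{i+1}=F_i(\mathbf u_i,\mathbf p_i,\mathbf q_i),\quad\mbox{ for $i\in[0,\ell]$},$$
ends with $\mathbf u_{\ell+1}=(0,\ldots,0)$. A \emph{subchain} consists of consecutive terms of $\Fc$. Each $F_i$ can produce any permutation vector from some permutation vector, and it can carry $(0,\ldots,0)$ to itself. Consequently,
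\begin{equation}\label{subchain}
\mbox{a chain having a solvable subchain is solvable.}
\end{equation}

A \emph{cell at step} $i\in[0,\ell]$ is a quadruple $c=(u,p,q,v)$ with $v=F_i(u,p,q)$, where we require $v=0$ if $i=\ell$. We call $u$ its \emph{input} and $v$ its \emph{output}. Its \emph{labels} are $p$ and $q$, together with $u$ if $i=0$. Labels belonging to different steps or to different positions are regarded as distinct. A \emph{packing} is a set of cells with pairwise disjoint labels, and its \emph{load} is the largest number of its cells at any one step. It is \emph{full} if it has $n$ cells at every step.

For $i\in[1,\ell]$, \emph{layer} $i$ is a copy of $Q$, containing the outputs of step $i-1$ and the inputs of step $i$. Let $\Lambda$ be the free abelian group on the symbols $[u]_i$ with $i\in[1,\ell]$ and $u\in Q\setminus\{0\}$. We set $[u]_i=0$ if $u=0$ or $i\in\{0,\ell+1\}$. The \emph{boundary} of a cell $c=(u,p,q,v)$ at step $i$ is
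$$\partial c=[v]_{i+1}-[u]_i\in\Lambda,$$
and the boundary $\partial P$ of a packing is the sum over its cells. If $P$ is full and $\partial P=0$, then the $n$ outputs of step $i-1$ and the $n$ inputs of step $i$ agree as multisets, for each $i\in[1,\ell]$. Ordering the cells accordingly, we see that
\begin{equation}\label{zero-boundary}
\mbox{a chain having a full packing with boundary $0$ is solvable.}
\end{equation}

The \emph{base cells} at step $0$ are the $n$ cells of a fixed transversal of $F_0$. At any other step, they are the $n$ cells whose input and output are both $0$. The base cells form a full packing with boundary $\sum_{u\in Q}[u]_1$. A \emph{frame} is a set $B$ of base cells. Its labels are \emph{frozen}, and a cell without frozen labels is \emph{free}.

A \emph{grading} of $(\Fc,B)$ is a homomorphism $\varphi$ from $\Lambda$ to an abelian group for which the labels $\lambda$ can be given weights $\omega(\lambda)$ in that group so that
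\begin{equation}\label{grading}
\varphi(\partial c)=\sum_{\lambda\text{ a label of }c}\omega(\lambda)\quad\mbox{ for every free cell $c$}.
\end{equation}
We write
$$\varphi_i(u)=\varphi([u]_i)\quad\mbox{ and }\quad\sigma(\varphi)=\sum_{u\in Q}\varphi_1(u).$$
A grading remains a grading when the frame is enlarged, and a pair of gradings is a grading with values in the direct sum.

\begin{lemma}\label{lem-grading}
Let $\varphi$ be a grading of $(\Fc,B)$, where $B$ has load less than $n/2$.
\begin{itemize}
\item[(i)] All nonempty fibers of $\varphi_1,\ldots,\varphi_\ell$ have the same size, denoted by $s(\varphi)$.
\item[(ii)] Every full packing $P$ containing $B$ satisfies $\varphi(\partial P)=\sigma(\varphi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\in[1,\ell-1]$ and $u,v\in Q$. The $n$ cells at step $i$ with input $u$ and output $v$ have disjoint labels, so one of them, say $(u,p,q,v)$, is free. By \eqref{grading}, the bijection $F_i(\cdot,p,q)$ maps the fiber of $u$ onto the fiber of $v$. This proves (i). For (ii), the cells of $P\setminus B$ are free and use every unfrozen label once. The same holds for the base cells outside $B$, so \eqref{grading} shows that $\varphi(\partial P)$ has the same value as for the packing of all base cells.
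\end{proof}

\section{Quasigroups of Bounded Order}\label{sec-small}

When the depth may depend on the order, a direct argument is available, and it yields the exact form of the obstruction.

\begin{theorem}\label{thm-small}
Let $f$ be a completely reducible quasigroup of order $n$ and depth at least $n^n$. If $f$ has no transversal, then $f$ has a $0$-Maillet factor.
\end{theorem}

For iterated quasigroups, the sets of vectors that appear in the proof were studied by Taranenko \cite{Tar-iter}. We use the principle that a set of products either grows when the next terms are reordered or else is invariant under the reordering. In groups, Grynkiewicz \cite[Section 3]{Gryn} applies this principle to fill a coset of the commutator subgroup.

\begin{proof}
There is always a transversal when $n=1$, and every binary quasigroup of order $2$ is $0$-Maillet. So let $n\geq3$, and use the notation of \eqref{spine}. For each $\mathbf y\in R(g_i)$, multiplication by $\mathbf y$ maps $R(f_{i-1})$ injectively into $R(f_i)$. Since $h\geq n^n$, there is an $i$ with $|R(f_{i-1})|=|R(f_i)|$. Writing $R=R(f_{i-1})$ and $*=*_i$, we have
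\begin{equation}\label{stall}
R*\mathbf y=R(f_i)\quad\mbox{ for all $\mathbf y\in R(g_i)$}.
\end{equation}

Any two distinct symbols $b,b'$ occur together in some vector of $R(g_i)$. This is clear from Lemma \ref{lem-parity} if $g_i$ is odd. If $g_i$ is even, it holds because a Latin square of order at least $3$ has entries $b$ and $b'$ in different rows and different columns. Let $\rho_b(x)=x*b$, and let $H$ be the transitive group generated by the permutations $\gamma=\rho_{b'}^{-1}\rho_b$. Let $\Gamma\leq H^n$ be the stabilizer of $R$. Compare \eqref{stall} for two vectors that differ by interchanging coordinates equal to $b$ and $b'$. This shows that $\Gamma$ contains the element acting by $\gamma$ and $\gamma^{-1}$ on any two chosen coordinates and trivially on the others.

In particular, $\Gamma$ projects onto $H$ in the first coordinate, so the elements $\eta\in H$ with $(\eta,1,\ldots,1)\in\Gamma$ form a normal subgroup of $H$. This subgroup contains the commutator of any two generators $\gamma,\gamma'$, as we see from the commutator of $(\gamma,\gamma^{-1},1,\ldots,1)$ and $(\gamma',1,\gamma'^{-1},1,\ldots,1)$. Therefore it contains the commutator subgroup $H'$. By symmetry, $(H')^n\leq\Gamma$.

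The group $H$ induces a transitive abelian group $A$ on the set of $H'$-orbits. Such a group is regular, so we obtain a surjection $\varphi:Q\rightarrow A$ with $\varphi(0)=0$ whose fibers are the $H'$-orbits, and each element of $H$ adds a constant to $\varphi$. Thus \eqref{homotopy} holds with $C=Q$ and $\chi=\varphi\rho_0^{-1}$. Using $\Gamma$, we can move any coordinate of a vector within its fiber, and we can add $a$ and $-a$ to the $\varphi$-values of any two coordinates, for any $a\in A$. It follows that membership of $\mathbf x$ in $R$ depends only on $\sum_j\varphi(x_j)$.

Suppose that $\sum_{x\in Q}\varphi(x)=0$. Since $|A|$ divides $n$, constant vectors and permutation vectors then all have sum $0$. By Lemma \ref{lem-parity}, $R$ contains one of these two kinds, so it contains both. The same lemma shows that this property passes from $R(f_{j-1})$ to $R(f_j)$ for each $j\geq i$, and so $f$ has a transversal. Hence $\sum\varphi(x)\neq0$, and $*$ is $0$-Maillet by Lemma \ref{lem-maillet}.
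\end{proof}

\section{Switches and Gradings}\label{sec-switch}

Fix a chain $\Fc$ of length $\ell$ and a frame $B$. A \emph{trade} is a pair $(P,N)$ of packings of free cells that use exactly the same labels. Its load is the load of $P$, and its boundary is $\partial P-\partial N$. A trade is negated by interchanging $P$ and $N$, and trades with disjoint labels are added by taking unions. A \emph{switch from $x$ to $y$ on layer $t$} is a trade of load at most $6$ with boundary $[x]_t-[y]_t$. If such a switch exists, then \eqref{grading} gives $\varphi_t(x)=\varphi_t(y)$ for every grading. This section is devoted to a converse.

\begin{theorem}\label{thm-switch}
Let $n\geq1000$, let $B$ have load at most $n/4$, and let $t\in[1,\ell]$. Then there is a grading $\varphi$ of $(\Fc,B)$ such that any two symbols in the same fiber of $\varphi_t$ are joined by a sequence of switches on layer $t$.
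\end{theorem}

We keep these hypotheses throughout the section, and write $x\sim y$ when $x$ and $y$ are joined by a possibly empty sequence of switches on layer $t$. This is an equivalence relation. Different switches in the sequence may share labels.

A \emph{move} across a step $i\in[1,\ell-1]$ is given by two unfrozen labels $p,q$ and a direction. It acts as the bijection $F_i(\cdot,p,q)$ from layer $i$ to layer $i+1$, or as its inverse. A \emph{route} is a possibly empty sequence of composable moves in which no label is repeated. Its load is the largest number of times it crosses a single step. A nonempty route of load at most $2$ is called \emph{short}.

Let $w$ be a route from layer $j$ to layer $k$, and let $x,y\in Q$. As $x$ and $y$ are carried along $w$, each move determines two cells with the same labels. For a forward move, put the cell of $x$ into $P$ and the cell of $y$ into $N$. For a backward move, do the opposite. We obtain a trade $T(w;x,y)$, of the same load as $w$, with boundary
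\begin{equation}\label{route-trade}
[wx]_k-[wy]_k-[x]_j+[y]_j.
\end{equation}

We will repeatedly use the following freedom. Given symbols $u$ on layer $j$ and $v$ on layer $k$, and at most $50$ forbidden labels at each step, there is a short route from $j$ to $k$ that sends $u$ to $v$ and avoids those labels. Indeed, go directly from $j$ to $k$ if $j\neq k$, and to an adjacent layer and back if $j=k$. Choose all moves but the last with any available labels. For the last move, there are $n$ disjoint pairs of labels giving the required value, and at most $n/2+52$ of them are unavailable. Whenever we ask for a route avoiding certain labels below, there are fewer than $50$ of them at each step.

\begin{lemma}\label{lem-agree}
Let $w$ and $w'$ be routes of load at most $4$ from layer $j$ to layer $t$. If $wz=w'z$ for some $z$, then $wx\sim w'x$ for all $x$.
\end{lemma}

\begin{proof}
Choose a short route $w''$ with $w''z=wz$ that avoids the labels of $w$ and $w'$. By \eqref{route-trade}, the trade $T(w;x,z)-T(w'';x,z)$ is a switch from $wx$ to $w''x$. In the same way, $w'x\sim w''x$.
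\end{proof}

For $x$ and $y$ on the same layer $j$, write $x\equiv y$ if $wx\sim wy$ for every short route $w$ from $j$ to $t$. This is an equivalence relation on each layer. By Lemma \ref{lem-agree}, it is enough to test the short routes that avoid a given set of at most $50$ labels per step, since every short route agrees at some point with one of these.

\begin{lemma}\label{lem-congruence}
The relation $\equiv$ has the following properties.
\begin{itemize}
\item[(i)] Every move preserves $\equiv$, and $x\equiv y$ implies $x\sim y$ on layer $t$.
\item[(ii)] If a trade of load at most $4$ has boundary $[x]_j-[y]_j$, then $x\equiv y$.
\item[(iii)] Two short routes from layer $j$ to layer $k$ that agree at one point induce the same map on $\equiv$-classes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\equiv y$ on layer $j$, and let $w$ be any route of load at most $4$ from $j$ to $t$. Comparing $w$ with a short route by means of Lemma \ref{lem-agree}, we get $wx\sim wy$. The empty route gives the second part of (i). If $g$ is a move out of layer $j$, and $w'$ is a short route from the end of $g$ to layer $t$ that avoids the labels of $g$, then $w'g$ is a route of load at most $3$. Hence $w'gx\sim w'gy$, which proves $gx\equiv gy$.

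For (ii), let $w$ be a short route from $j$ to $t$ avoiding the labels of the given trade. Adding $T(w;x,y)$ to that trade gives a switch from $wx$ to $wy$.

For (iii), let $wz=w'z$, and choose a third short route $w''$ with the same value at $z$ that avoids the labels of both. Applying (ii) to $T(w;x,z)-T(w'';x,z)$ and to $T(w';x,z)-T(w'';x,z)$ gives $wx\equiv w''x\equiv w'x$.
\end{proof}

\begin{lemma}\label{lem-group}
There are an abelian group $A_0$ and maps $\theta_1,\ldots,\theta_\ell:Q\rightarrow A_0$, with $\theta_j(0)=0$, such that the fibers of $\theta_t$ are the $\equiv$-classes on layer $t$ and, for every move $g$ from layer $j$ to layer $j+1$, the difference $\theta_{j+1}(gx)-\theta_j(x)$ is independent of $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-congruence}(i), each short route from $t$ to $t$ permutes the classes on layer $t$. Let $A_0$ be the transitive group generated by these permutations. If $w$ and $w'$ are two such routes with disjoint labels, then
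$$T(w;w'x,x)-T(w';wx,x)$$
has load at most $4$ and boundary $[ww'x]_t-[w'wx]_t$. By Lemma \ref{lem-congruence}(ii), $w$ and $w'$ commute on classes. The assumption of disjoint labels can be removed by Lemma \ref{lem-congruence}(iii). Hence $A_0$ is abelian, and therefore regular. Identify the classes with $A_0$ so that the class of $0$ is the zero element. This defines $\theta_t$, and every short route from $t$ to $t$ adds a constant to $\theta_t$.

For $j\neq t$, let $w_j$ be a direct route from $j$ to $t$ sending $0$ to $0$, and put $\theta_j=\theta_tw_j$. By Lemma \ref{lem-congruence}(iii), this does not depend on the choice of $w_j$. Let $w_t$ be the empty route. Given $g$, choose $w_j$ and $w_{j+1}$ with labels disjoint from each other and from $g$. Then $w_{j+1}gw_j^{-1}$ is a short route from $t$ to $t$, and the last assertion follows.
\end{proof}

It remains to make the constants in Lemma \ref{lem-group} additive in the labels, and to account for the first and last steps.

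\begin{proof}[Proof of Theorem \ref{thm-switch}]
Let $\theta:\Lambda\rightarrow A_0$ be the homomorphism with $\theta([u]_j)=\theta_j(u)$. For a free cell $c$, the value $e(c)=\theta(\partial c)$ depends only on the labels of $c$. At the steps in $[1,\ell-1]$ this is Lemma \ref{lem-group}, and at steps $0$ and $\ell$ a cell is determined by its labels.

By a \emph{swap} we mean a trade $(P,N)$ in which $P$ consists of two cells at the same step and $N$ is obtained by interchanging their labels in one position. At the steps in $[1,\ell-1]$, we take all four cells to have input $0$. The boundary of a swap then has the form
\begin{equation}\label{swap}
([u_1]_j-[v_1]_j)+([u_2]_j-[v_2]_j)
\end{equation}
for a single layer $j$. Let $E\leq A_0$ be generated by the images under $\theta$ of the boundaries of all swaps, and let $\varphi:\Lambda\rightarrow A_0/E$ be induced by $\theta$.

At a step with two label positions, the swaps give
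$$e(p,q)+e(p',q')=e(p',q)+e(p,q')\quad\mbox{ in $A_0/E$},$$
so $e$ is the sum of a function of $p$ and a function of $q$. At step $0$, they show that the effect on $e$ of replacing one label by another is the same for any two disjoint choices of the remaining two labels. Any two choices are both disjoint from a third, so this effect is independent of the remaining labels. Again $e$ is a sum of functions of the individual labels. Thus $\varphi$ is a grading.

Now take a swap with boundary \eqref{swap}, let $\delta\in A_0$ be its image under $\theta$, and let $x$ be any symbol on layer $t$. Choose short routes $w_1,w_2$ from $j$ to $t$, with labels disjoint from each other and from the swap, such that $w_1u_1=x$ and $w_2u_2=w_1v_1$. Put $y=w_2v_2$. Adding $T(w_1;u_1,v_1)$ and $T(w_2;u_2,v_2)$ to the swap gives a trade of load at most $6$ with boundary $[x]_t-[y]_t$. By Lemma \ref{lem-group}, $\theta$ vanishes on the boundaries of the two added trades. Hence
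$$x\sim y\quad\mbox{ and }\quad\theta_t(y)=\theta_t(x)-\delta.$$
Each fiber of $\theta_t$ lies in a single $\sim$-class by Lemma \ref{lem-congruence}(i). Since the elements $\delta$ generate the finite group $E$, the same is true of each fiber of $\varphi_t$.
\end{proof}

\section{Completing a Sparse Packing}\label{sec-complete}

We show here that a small proportion of the cells can be prescribed at every step, at the cost of one incorrect symbol. The proof uses a pair of cells to merge two incorrect symbols into one. Compare \cite{Tar-iter}, where the coordinates of a vector are corrected one at a time, using a number of iterations that grows with $n$.

\begin{theorem}\label{thm-complete}
Let $n\geq10^4$, let $\Fc$ be a chain of length $\ell$, and let $40\leq t\leq\ell$. Let $B$ be a frame and $P$ a packing of free cells, both of load at most $n/1000$. Then $B\cup P$ is contained in a full packing whose boundary is $[x]_t$ for some $x\in Q$.
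\end{theorem}

\begin{proof}
Put $\kappa=n/1000$. At each step $i\geq1$, rename the labels in the position of $q$ so that the base cells are $(0,p,p,0)$ for $p\in Q$. We start with $B\cup P$ and add cells. The current boundary is written as a sum of \emph{positive terms} $[u]_j$ and \emph{negative terms} $-[u]_j$. Terms with $u=0$ may be kept or discarded as convenient.

At a step $i\geq1$, let $X$ and $Y$ be the sets of symbols used by $P$ in the two label positions. Add cells with output $0$ that match $Y\setminus X$ in the first position with $X\setminus Y$ in the second. Now the same symbols are used in both positions; call them the \emph{used indices} of the step. We will maintain this property. At present, each step $i\geq1$ has at most $3\kappa$ used indices. These steps contribute at most $2\kappa$ terms of each sign to each layer, and only negative terms to layer $1$.

Suppose that fewer than $n/2-1$ indices are used at step $i\geq1$. Then there is a cell with any prescribed input and output whose labels $(p,q)$ are unused. We add it together with a companion cell having labels $(q,p)$. If $p=q$, the companion has labels $(r,r)$ instead, for another unused index $r$. Either the input or the output of the companion may be prescribed. At step $\ell$, both outputs must be $0$. This gives four operations, each of which uses two indices at step $i$; only (a) is available for $i=\ell$.
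\begin{itemize}
\item[(a)] Replace a positive term on layer $i$ by a negative term on layer $i$. Here both outputs are $0$.
\item[(b)] Replace a negative term on layer $i+1$ by a positive term on layer $i+1$. Here both inputs are $0$.
\item[(c)] Replace two positive terms on layer $i$ by one positive term on layer $i+1$. Here both inputs are prescribed and the first output is $0$.
\item[(d)] Replace two negative terms on layer $i+1$ by one negative term on layer $i$. Here both outputs are prescribed and the first input is $0$.
\end{itemize}
In addition, for $i\in[1,\ell-1]$ and any unused index $r$, a single cell with labels $(r,r)$ \emph{shifts} a positive term from layer $i$ to layer $i+1$, or a negative term from layer $i+1$ to layer $i$. The symbol in the term may change.

First apply (b) to all negative terms on layers $2,\ldots,\ell$. After this, each step $i\geq1$ has at most $7\kappa$ used indices, and each of these layers carries at most $4\kappa$ terms, all positive.

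Next we complete step $0$. While it has fewer than $n/2$ cells, a cell with unused labels and any prescribed output is available. Add at most $2\kappa$ cells whose outputs cancel the negative terms on layer $1$, and then $\lceil7\kappa\rceil$ cells with output $0$. Group the remaining labels into cells arbitrarily. Layer $1$ now carries $s_1\leq n-7\kappa$ terms, all positive.

We now clear the layers $i=1,\ldots,\ell-1$ in turn. Suppose that layer $i$ carries $s_i\leq n-7\kappa$ positive terms. Apply (c) exactly $\min\{\lfloor s_i/2\rfloor,\lfloor n/5\rfloor\}$ times, which is possible because $7\kappa+2n/5<n/2-1$. Shift the remaining terms. This uses $s_i$ indices at step $i$ in total, and that many are available. The number of terms on layer $i+1$ becomes
$$s_{i+1}\leq\max\left\{\frac{s_i}2,\;s_i-\frac n5\right\}+1+4\kappa\leq\frac45s_i+5\kappa\leq n-7\kappa,$$
so the process continues. Moreover,
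$$s_i\leq(4/5)^{i-1}n+25\kappa\leq26\kappa\quad\mbox{ for $i\geq35$}.$$
At the end, the boundary consists of at most $26\kappa$ positive terms on layer $\ell$, and each step $i\geq35$ has at most $33\kappa$ used indices.

Two positive terms on layer $\ell$ can be replaced by one as follows: apply (a) twice at step $\ell$, then (d) at step $\ell-1$, then (b) at step $\ell-2$, and shift the resulting term back to layer $\ell$. This uses at most four indices at each step. Repeat until a single term remains. If $t<\ell$, make this term negative by (a), shift it down to layer $t$, and make it positive by (b). These operations involve only steps $i\geq38$, at which no more than $137\kappa+10<n/2-1$ indices are ever used. Finally, fill all unused indices with base cells, which does not change the boundary.
\end{proof}

\section{Chains of Large Order}\label{sec-large}

The two preceding sections lead to the following description of long chains that are not solvable.

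\begin{theorem}\label{thm-chain}
For every $\eps>0$ there are integers $\ell_*$ and $n_0$ with the following property. If a chain of length $\ell_*$ on $n\geq n_0$ symbols is not solvable, then it has a subchain $\Fc$, with a frame $B$ of load at most $\eps n$, such that some grading $\varphi$ of $(\Fc,B)$ has $\sigma(\varphi)\neq0$.
\end{theorem}

The proof repeatedly halves the fibers of a grading. A small fiber can be spanned by switches on one layer. A large one may need more switches than a single step can hold, and so we distribute them over several subchains. This accounts for the two parts of the next lemma.

\begin{lemma}\label{lem-halve}
Let $n\geq10^4$, and let $\Fc$ be a chain of length $\ell\geq40$ that is not solvable. Let $B$ be a frame of load $\beta$, and let $m\geq1$ be an integer with $2(\beta+18m)\leq n/1000$. Let $\varphi$ be a grading of $(\Fc,B)$ with $\sigma(\varphi)=0$, and put $s=s(\varphi)$.
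\begin{itemize}
\item[(i)] Suppose $s\leq m$. Then there are a frame $B'$ of load at most $\beta+18s$ and a grading $\varphi'$ of $(\Fc,B')$ with $s(\varphi')\leq s/2$.
\item[(ii)] Suppose $\ell=40+M(\ell'+1)$, where $\ell'\geq2$ and $Mm\geq n$, and suppose $B$ has at most $b$ cells at each step $i\geq1$. Then there are a subchain $\Fc'$ of length $\ell'$, a frame $B'$ for it, and a grading $\varphi'$ of $(\Fc',B')$ with $s(\varphi')\leq s/2$. Moreover, $B'$ has at most $2(b+13m)$ cells at the initial step and at most $b+13m$ at every other step.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts together. For (i), put $M=1$ and $\Fc_1=\Fc$. For (ii), divide the steps in $[40,\ell-1]$ into consecutive subchains $\Fc_1,\ldots,\Fc_M$ of length $\ell'$. In both cases $Mm\geq s$. Let $t_j$ be the last layer of $\Fc_j$, numbered as in $\Fc$, and let
$$Z_j=\{x\in Q:\;\varphi_{t_j}(x)=0\}.$$
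Then $t_1\geq40$, and $|Z_j|=s$ by Lemma \ref{lem-grading}(i).

Reserve one base cell outside $B$ at each step in $[t_1,t_M-1]$. The labels of these cells define bijections $\tau_j$ from layer $t_j$ to layer $t_{j+1}$. Each $\tau_j$ fixes $0$ and adds a constant to the grading, so $\tau_j(Z_j)=Z_{j+1}$.

We construct sets $D_j$ with $0\in D_j\subseteq Z_j$, for $j=M,M-1,\ldots,1$ in this order. The initial value of $D_j$ is $\{0\}$ if $j=M$, and $\tau_j^{-1}(D_{j+1})$ otherwise. Call a switch of $(\Fc,B)$ on layer $t_j$ \emph{available} if its cells lie at steps of $\Fc_j$ and it shares no label with a reserved cell or a previously chosen switch. As long as there is an available switch from some $x\notin D_j$ to some $y\in D_j$, choose one, assign it to $x$, and add $x$ to $D_j$. Stop after $m$ additions at the latest. Switches preserve $\varphi_{t_j}$, so we always have $D_j\subseteq Z_j$.

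\subsection*{Case 1:} For every $j$, either $m$ additions were made or $D_j=Z_j$.

Since $Mm\geq s$, we have $D_1=Z_1$. Let $P^*$ consist of the reserved cells and the first halves $P$ of all chosen switches $(P,N)$. This is a packing of free cells of load at most $6m+1$. By Theorem \ref{thm-complete}, $B\cup P^*$ extends to a full packing with boundary $[x]_{t_1}$ for some $x$. Lemma \ref{lem-grading}(ii) gives $\varphi_{t_1}(x)=\sigma(\varphi)=0$, and hence $x\in D_1$.

If $x$ is not in the initial value of $D_1$, it has an assigned switch $(P,N)$ to an element $y$ that was in $D_1$ earlier. Replacing $P$ by $N$ gives a full packing with boundary $[y]_{t_1}$. Continuing in this way, we reach an element $x'$ of the initial value of $D_1$, and no switch is used twice. If $M>1$, replace the reserved cells at the steps in $[t_1,t_2-1]$ by the cells with the same labels that carry $x'$ to $\tau_1x'$. The boundary becomes $[\tau_1x']_{t_2}$, where $\tau_1x'\in D_2$. Repeating the procedure on layers $t_2,\ldots,t_M$, we arrive at the boundary $[0]_{t_M}=0$. By \eqref{zero-boundary}, $\Fc$ is solvable, so this case cannot occur.

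\subsection*{Case 2:} For some $j$, fewer than $m$ additions were made and $D_j\neq Z_j$.

Stop the construction as soon as this happens, and put $\Fc'=\Fc_j$. Since switches can be negated,
\begin{equation}\label{stuck}
\mbox{no available switch joins an element of $D_j$ to an element outside $D_j$.}
\end{equation}
At the steps of $\Fc'$, consider all labels that are frozen, reserved, or used by a chosen switch. Let $B'$ consist of the base cells of $\Fc'$ that contain one of these labels.

In part (i), fewer than $s$ switches were chosen, each with at most $18$ labels per step. So $B'$ has load at most $\beta+18s$. In part (ii), a switch has at most $12$ labels per step, so the labels in question lie in at most $b+1+12m\leq b+13m$ base cells of $\Fc$ at each step. These are also base cells of $\Fc'$, except at its initial step. There, each of the at most $2(b+13m)$ labels lies in one base cell of $\Fc'$. This gives the stated bounds on $B'$, and its load is less than $n/4$.

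Every switch of $(\Fc',B')$ on its last layer is an available switch of $(\Fc,B)$. This is immediate in part (i). In part (ii), the inputs at the initial step of $\Fc'$ are labels in $\Fc'$, so they are the same for both halves of the switch, while the outputs at its final step are $0$. Hence the boundary computed in $\Fc$ has no additional terms. Also, $\varphi$ restricts to a grading of $(\Fc',B')$: in part (ii), each input symbol that has become a label is given its former $\varphi$-value as its weight.

Let $\xi$ be the grading of $(\Fc',B')$ given by Theorem \ref{thm-switch} for its last layer. By \eqref{stuck}, the fiber of $\xi$ containing $0$ on that layer lies in $D_j$, which is a proper subset of $Z_j$. Put $\varphi'=(\varphi,\xi)$. By Lemma \ref{lem-grading}(i), the fibers of $\varphi'$ divide $Z_j$ into at least two parts of equal size. Thus $s(\varphi')\leq s/2$.
\end{proof}

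\begin{proof}[Proof of Theorem \ref{thm-chain}]
Choose a positive integer $r$ with
$$(52r+108)2^{1-r}\leq\min\{\eps,10^{-3}\}.$$
Put $M=2^r$ and $n_0=\max\{M,10^4\}$. Define $\ell_0=40$ and $\ell_{k+1}=40+M(\ell_k+1)$, and let $\ell_*=\ell_r$. For $n\geq n_0$, put $m=\lceil n/M\rceil\leq2^{1-r}n$. Any frame of load
\begin{equation}\label{load}
\beta\leq(26r+36)m
\end{equation}
satisfies both $\beta\leq\eps n$ and $2(\beta+18m)\leq n/1000$.

Assume that the conclusion fails for a chain of length $\ell_*$ that is not solvable. By \eqref{subchain}, none of its subchains is solvable. By assumption, $\sigma(\varphi)=0$ for every grading of a subchain whose frame satisfies \eqref{load}.

Start with the whole chain, the empty frame and the zero grading, and apply Lemma \ref{lem-halve}(ii) $r$ times. After $k$ applications, we have a subchain of length $\ell_{r-k}$ and a grading with fibers of size at most $n/2^k$. The frame has at most $26km$ cells at the initial step and at most $13km$ at the others. We end with a chain of length $40$, a frame of load at most $26rm$, and fibers of size at most $m$.

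Now apply Lemma \ref{lem-halve}(i) repeatedly. The load increases in total by at most $18(m+m/2+\cdots)=36m$, so \eqref{load} continues to hold and the lemma remains applicable indefinitely. This is impossible, since each application at least halves the positive integer $s(\varphi)$.
\end{proof}

\section{Transversals and Plexes in Large Dimension}\label{sec-main}

We now return to completely reducible quasigroups. The first theorem covers both parities of the order, and the existence results will be read off from it.

\begin{theorem}\label{thm-structure}
For every $\eps>0$ there is an integer $d_0(\eps)$ with the following property. If a completely reducible $d$-ary quasigroup with $d\geq d_0(\eps)$ has no transversal, then $d$ is even and one of its factors is $\eps$-Maillet.
\end{theorem}

\begin{proof}
We may assume $\eps<\frac12$. Take $\ell_*$ and $n_0$ from Theorem \ref{thm-chain}, and put
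$$L=\ell_*+1,\qquad h_0=\max\{n_0^{n_0},\,2L(L+1)\},\qquad d_0(\eps)=2^{h_0}.$$
Let $f$ be as in the statement. Then $d$ is even by Lemma \ref{lem-parity}(i), and the depth $h$ of $f$ is at least $h_0$. If $n<n_0$, Theorem \ref{thm-small} applies. So let $n\geq n_0$.

Use the notation of \eqref{spine}. Solving the equation $x_0=f$ for the value of $f_j$ gives a completely reducible quasigroup $f^*_j$ in $x_0$ and the variables of $g_{j+1},\ldots,g_h$. The total number of variables in $f_j$ and $f_j^*$ is $d+1$, which is odd. Moreover, $f$ has a transversal if $R(f_j)$ meets $R(f_j^*)$.

Since $h\geq2L(L+1)$, there are $i<j$ such that $g_{i+1},\ldots,g_j$ either consists of $L$ even terms, or begins and ends with an odd term and contains exactly $2L$ odd terms. In both cases, $f_i$ and $f_j^*$ have opposite parity. The relations \eqref{spine} between them can be read in either direction, by replacing the operations with conjugates. We may therefore assume that $f_i$ is odd and $f_j^*$ is even. By Lemma \ref{lem-parity}, all permutation vectors are available at the start of this segment, and it suffices to reach the vector $(0,\ldots,0)$ at its end.

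If all terms of the segment are even, Lemma \ref{lem-parity}(ii) associates to each of them a ternary quasigroup
\begin{equation}\label{type-even}
F(u,p,q)=u*(p\circ q).
\end{equation}
In the other case, give every even term a constant value, so that it only permutes $Q$, and group the odd terms into $L$ consecutive pairs. By Lemma \ref{lem-parity}(i), each pair gives a ternary quasigroup
\begin{equation}\label{type-odd}
F(u,p,q)=(u*p)\circ q,
\end{equation}
where the intervening and following permutations are absorbed into $\circ$. In both formulas, $*$ is a factor of $f$ and $\circ$ is a binary quasigroup, and arbitrary permutation vectors can be realized for $p$ and $q$. Each $F$ has a transversal by Lemma \ref{lem-parity}(i). We have thus obtained a chain of length $\ell_*$, and it is not solvable because $f$ has no transversal.

Take the subchain, frame and grading given by Theorem \ref{thm-chain}, and let $F$ be the quasigroup at step $1$ of that subchain. Then $\sum_u\varphi_1(u)\neq0$, and
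$$\varphi_2(F(u,p,q))-\varphi_1(u)$$
is independent of $u$ whenever $p$ and $q$ are unfrozen. If $F$ has the form \eqref{type-even}, then every symbol equals $p\circ q$ for some unfrozen $p$ and $q$, since $\eps<\frac12$. So \eqref{homotopy} holds with $C=Q$, $\varphi=\varphi_1$ and $\chi=\varphi_2$. If $F$ has the form \eqref{type-odd}, fix an unfrozen $q$. Then \eqref{homotopy} holds with $\varphi=\varphi_1$ and $\chi(v)=\varphi_2(v\circ q)$, where $C$ is the set of unfrozen labels $p$. In either case, $*$ is $\eps$-Maillet by Lemma \ref{lem-maillet}.
\end{proof}

An $\eps$-Maillet quasigroup has even order by definition. Taking $\eps=\frac15$, we obtain Wanless's conjecture for completely reducible hypercubes in all but boundedly many dimensions.

\begin{theorem}\label{thm-wanless}
There is an absolute constant $d_0$ such that every completely reducible Latin hypercube of order $n$ and dimension $d\geq d_0$ has a transversal if $n$ or $d$ is odd. In particular, $G_d$ has a transversal for every binary quasigroup $G$ of odd order and every $d\geq d_0$.
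\end{theorem}

Theorem \ref{thm-structure} is false for $\eps=0$. To see this, we alter a few lines of a cyclic table, as in the constructions of Cavenagh and Wanless \cite{CavWan} and of Child and Wanless \cite{ChildWan}. Let $d$ be even, and let $n>4d$ be a power of $2$. On $\Z_n$, put $x*y=x+y$, except that $x*0=x+2$ and $x*2=x$ when $x$ is odd. Multiplying a vector on the right by a permutation vector changes its sum by $n/2$ plus one of $-2,0,2$. Since $2(d-1)<n/2$, the iterate \eqref{iterate} has no transversal. On the other hand, a $0$-Maillet quasigroup of order $n$ is isotopic to $\Z_n$. Neither $*$ nor any conjugate of it has this property, because $\rho_4^{-1}\rho_0$, where $\rho_y(x)=x*y$, has cycles of the two different lengths $n/4$ and $n/2$.

\medskip

The parity obstruction disappears when every symbol is to be used an even number of times.

\begin{corollary}\label{cor-plex}
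Let $f$ be a completely reducible $d$-ary quasigroup of order $n$, where $d\geq d_0(\frac15)+2$, and let $k\in[1,n]$. If $k$ is even, or if one of $n$ and $d$ is odd, then $f$ has a $k$-plex.
\end{corollary}

\begin{proof}
The expression for $f$ contains a product of two variables, say $x_1\diamond x_2$. Setting this product equal to $0$ leaves a completely reducible $(d-2)$-ary quasigroup $g$. We first find a list of $kn$ entries of $g$, with repetition allowed, in which each symbol occurs $k$ times in each position. If $n$ or $d$ is odd, we take $k$ copies of a transversal.

Otherwise $k$ and $n$ are even; let $2^a$ be the largest power of $2$ dividing $n$. Form $\tilde g$ on $Q\times\Z_2$ by taking the direct product of each operation in $g$ with $\Z_2$. Suppose that a factor $(Q,*)\times\Z_2$ of $\tilde g$ is $\frac15$-Maillet, with maps $\varphi,\psi,\chi$ into $\Z_{2^{a+1}}$ and a set $C$ omitting at most $2n/5$ elements. Apply Lemma \ref{lem-maillet} on $Q\times\{0\}$. It shows that the values $\varphi(x,0)$ form a coset of a subgroup whose order divides $n$, so they all have the same parity. Next, choose $y$ with $(y,0),(y,1)\in C$. Evaluating $\chi$ at $(x*y,0)$ and at $(x*y,1)$, in two ways each, gives $2(\varphi(x,1)-\varphi(x,0))=0$. Since $a\geq1$, all values of $\varphi$ have the same parity, contradicting its surjectivity. By Theorem \ref{thm-structure}, $\tilde g$ therefore has a transversal. We project it to $Q$ and take $k/2$ copies.

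Order the resulting list so that equal entries are consecutive. Each entry occurs at most $k\leq n$ times. Attach to the members of the list, in cyclic order, the $n$ solutions of $x_1\diamond x_2=0$. Each solution is used $k$ times, and equal entries receive different solutions. The result is a $k$-plex of $f$.
\end{proof}

Finally, we decide Taranenko's alternative for loops, that is, for binary quasigroups with an identity element. The criterion is the form of the Hall--Paige condition studied for loops by Pula \cite{Pula}. It was obtained for groups in \cite{Tar-iter}.

\begin{corollary}\label{cor-loop}
Let $G$ be a loop of order $n$, and let $d>n^n$ be even. Then $G_d$ has a transversal if and only if $G$ has no normal subloop of odd order whose quotient is a nontrivial cyclic $2$-group.
\end{corollary}

\begin{proof}
Suppose that $\theta:G\rightarrow\Z_{2^a}$ is a surjective homomorphism with kernel of odd order, where $a\geq1$. The values of $\theta$ on a permutation vector sum to $2^{a-1}$, whereas on a vector of $R(G_d)$ they sum to $d2^{a-1}=0$. So there is no transversal.

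Conversely, suppose that $G_d$ has no transversal. Its depth is $d-1\geq n^n$, so a conjugate of $G$ is $0$-Maillet by Theorem \ref{thm-small}. Rearranging \eqref{homotopy}, we obtain surjections $\alpha,\beta,\gamma:G\rightarrow\Z_{2^a}$ with $\gamma(x*y)=\alpha(x)+\beta(y)$, where $a\geq1$ and $n/2^a$ is odd. If $e$ is the identity of $G$, then $\gamma(x*y)=\gamma(x)+\gamma(y)-\gamma(e)$. Hence $\gamma-\gamma(e)$ is a surjective homomorphism whose kernel has odd order $n/2^a$.
\end{proof}

\end{document}
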